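\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of Lipschitz stability in an inverse problem for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudouin, Cerpa, Cr\'epeau and Mercado showed that the anti-diffusion coefficient of the 1-d Kuramoto-Sivashinsky (K-S) equation is determined, with Lipschitz stability, by two boundary traces of a solution and its state at one positive time. We give a short, self-contained proof of a slightly stronger statement. The spatial part of the Carleman weight is taken as the space variable. The conjugated operator and its adjoint are then built from two commuting first-order operators, and the global Carleman estimate, boundary terms included, follows from a telescoping sum of four squares.
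\end{abstract}

\noindent{\bf Keywords:} Inverse problem, Kuramoto-Sivashinsky equation, Carleman estimate

\medskip
\noindent{\bf AMS subject classifications:} 35R30, 35K55.

\section{Introduction}\label{intro}

This paper deals with the recovery of a coefficient of an evolution equation from partial observations of one solution. Bukhge{\u\i}m and Klibanov \cite{BK} introduced Carleman estimates into this subject in order to prove uniqueness. For parabolic equations, Imanuvilov and Yamamoto \cite{IY} reached Lipschitz stability by means of the global estimates of Fursikov and Imanuvilov \cite{FI}, with the full state at one positive time included in the data. Once a global Carleman estimate is available, their argument is brief. For equations of higher order, most of the work goes into proving that estimate.

The equation studied here is the Kuramoto-Sivashinsky (K-S) equation, which arose in the theory of reaction-diffusion systems \cite{KT} and of flame fronts \cite{Siv}. With diffusion $\sigma$ and anti-diffusion $\gamma$, it reads
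\begin{equation}\label{KS}
\left\{\begin{array}{ll}
y_t+(\sigma(x)y_{xx})_{xx}+\gamma(x) y_{xx}+yy_x=g &\quad \text{in } (0,T)\times(0,1),\\
y(t,0)=h_1(t),\quad y(t,1)=h_2(t)&\quad \text{in } (0,T),\\
y_x(t,0)=h_3(t), \quad y_x(t,1)=h_4(t)&\quad \text{in } (0,T),\\
y(0,x)= y_0(x)&\quad \text{in } (0,1).
\end{array}\right.
\end{equation}
The data $g$, $h_j$, $y_0$ are fixed, and we always assume that
\begin{equation}\label{sig}
\sigma\in H^4(0,1),\qquad \sigma\geq\sigma_0>0 \ \text{ on } [0,1].
\end{equation}
Baudouin, Cerpa, Cr\'epeau and Mercado \cite{BCCM} answered the following question positively.
\begin{quote}
Given $T_0\in(0,T)$, does $\gamma$ depend in a Lipschitz way on the traces $y_{xx}(\cdot,0)$, $y_{xxx}(\cdot,0)$ and the state $y(T_0,\cdot)$?
\end{quote}

Their Carleman estimate extends the one obtained in \cite{CM} for constant coefficients. It is proved by splitting the conjugated operator into two groups of four terms and a long remainder, integrating the sixteen cross products by parts, and checking the signs of the resulting interior and boundary coefficients. Related global estimates and inverse problems appear in \cite{Zhou,Guz,Gao} and, in several space dimensions, in \cite{CFT}. As far as we know, the existing proofs of such global estimates all go through a computation of this kind. For compactly supported functions and constant coefficients there are more structured arguments. Fu and Gao \cite{FG} treat $\alpha\partial_t+\partial_x^n$ by organizing the integrations by parts with graphs and binomial identities, while \cite{Huang,HHZ} use a quadratic weight and the identity of Tr\`eves \cite[Lemma 17.2.2]{Hor3}. The present problem, however, involves a variable principal coefficient and an endpoint at which nothing is measured.

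Our aim is to prove the stability theorem of \cite{BCCM} without this computation. We work in the same spaces, with their natural norms:
\begin{equation*}
\mathcal Y_k= C([0,T]; H^k(0,1))\cap L^2(0,T;H^{k+2}(0,1)),\qquad
\mathcal Z = \{y\in \mathcal Y_6 \,:\, y_t\in \mathcal Y_2\}.
\end{equation*}

\begin{theo}\label{main}
Assume \eqref{sig}, and let $\delta>0$ be such that $J:=(T_0-\delta,T_0+\delta)\subset(0,T)$. Fix $\tilde\gamma\in L^\infty(0,1)$ and a solution $\tilde y\in\mathcal Z$ of \eqref{KS} with coefficient $\tilde\gamma$, such that
\begin{equation}\label{eta}
|\tilde y_{xx}(T_0,x)|\geq\eta>0\qquad\text{for all } x\in(0,1).
\end{equation}
Let $m,M>0$. There is a constant $C$, depending only on $\delta$, $m$, $M$, $\eta$, $\sigma$ and $\|\tilde y\|_{\mathcal Z}$, such that
\begin{multline}\label{stab}
\|\gamma-\tilde\gamma\|^2_{L^2(0,1)} \leq C\Big(\| y_{xx}(\cdot,0) - \tilde y_{xx}(\cdot,0)\|^2_{H^1(J)}
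+ \| y_{xxx}(\cdot,0) - \tilde y_{xxx}(\cdot,0)\|^2_{H^1(J)}\\
+ \|y (T_0,\cdot) - \tilde y (T_0,\cdot) \|^2_{H^4(0,1)}\Big)
\end{multline}
whenever $\|\gamma\|_{L^\infty(0,1)}\leq m$ and $y\in\mathcal Z$ is a solution of \eqref{KS} with $\|y\|_{\mathcal Z}\leq M$.
\end{theo}

We now compare the statement and its proof with earlier work.

\begin{rem}
The choice $\delta=\min(T_0,T-T_0)$ gives the main result of \cite{BCCM}, Theorem~1.2 there. In that theorem $\gamma,\tilde\gamma\in H^4(0,1)$, the traces are measured on all of $(0,T)$, and the right-hand side has the extra term $\|y(T_0,\cdot)-\tilde y(T_0,\cdot)\|^4_{H^1(0,1)}$. There too, $\sigma$, $T_0$ and $\tilde y$ are fixed in advance and enter the constant. Both statements concern given solutions in $\mathcal Z$, so the Cauchy theory for \eqref{KS} is not needed here.
\end{rem}

\begin{rem}
As in \cite{BCCM}, the initial states of $y$ and $\tilde y$ may differ, since the proof never uses them. The proof also shows that one can take $C=Ke^{8/\delta}$ in \eqref{stab}, with $K$ independent of $\delta$.
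\end{rem}

\begin{rem}
Several ingredients are classical. Section~\ref{inverse} follows the scheme of \cite{BK,IY}, as does \cite{BCCM}. Weights that are singular in time come from \cite{FI}. Exponential convexification of the weight, and the comparison of the conjugated operator with its adjoint, go back to H\"ormander \cite{Hor1}. Linear weights are often used to keep the conjugated operator with constant coefficients, see for instance \cite{HHZ}. The quadratic form of Lemma~\ref{squares} is, up to a factor, the Hermite-B\'ezout form of the polynomial $(X+\mu)^4$, and B\'ezout forms are familiar as energies for hyperbolic equations \cite{Nis}.

Our contribution is to combine these tools in the coordinate where the weight is linear. In that coordinate a single sum of squares gives both the interior and the boundary terms, and the only sign to check is that the principal coefficient decreases. We also estimate the state at time $T_0$ directly, so no weighted bound on time derivatives is required.
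\end{rem}

Section~\ref{carl} contains the Carleman estimate, and Theorem~\ref{main} is deduced from it in Section~\ref{inverse}. Only elementary properties of Sobolev spaces are used without proof.

\section{Global Carleman inequality}\label{carl}

All functions are real valued. Set $Q=J\times(0,1)$ and
$$
\mathcal V=L^2(J;H^4\cap H^2_0(0,1))\cap H^1(J;L^2(0,1)).
$$
Let $\kappa=1+\max_{[0,1]}|\sigma'/\sigma|$ and $\beta(x)=2-e^{-\kappa x}$. Then $\beta(0)=1$ and, on $[0,1]$,
\begin{equation}\label{beta}
1\leq\beta<2,\qquad \beta'>0,\qquad \big(\sigma(\beta')^4\big)'=\kappa^4e^{-4\kappa x}(\sigma'-4\kappa\sigma)<0.
\end{equation}
For a parameter $\lambda\geq\max(1,2/\delta)$, the weight is
$$
\phi(t,x)=\mu(t)\beta(x),\qquad\text{where}\quad \mu(t)=\frac{\lambda\delta^2}{\delta^2-(t-T_0)^2}.
$$
The function $\mu$ tends to $+\infty$ at both ends of $J$, and
\begin{equation}\label{mu}
\mu\geq\mu(T_0)=\lambda\geq1,\qquad |\mu'|=\frac{2|t-T_0|}{\lambda\delta^2}\,\mu^2\leq\mu^2 .
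\end{equation}

\begin{theo}\label{Carleman}
There are constants $\lambda_0\geq1$ and $C>0$, depending only on $\sigma$, such that for all $\lambda\geq\max(\lambda_0,2/\delta)$ and all $v\in\mathcal V$,
\begin{multline}\label{C}
\lambda^3\int_0^1e^{-2\lambda\beta}|v(T_0,x)|^2\,dx+\sum_{k=0}^3\iint_Q\mu^{7-2k}e^{-2\phi}|\partial_x^kv|^2\,dxdt\\
\leq C\iint_Qe^{-2\phi}|v_t+\sigma v_{xxxx}|^2\,dxdt
+C\int_Je^{-2\mu}\big(\mu^3|v_{xx}(t,0)|^2+\mu|v_{xxx}(t,0)|^2\big)\,dt.
\end{multline}
\end{theo}

The algebra behind this estimate is the following pointwise lemma, in which $\mu$ is just a positive number.

\begin{lemm}\label{squares}
Let $w=w(z)$ be an $H^4$ function on a bounded interval, and set
$$
D_\pm=\partial_z\pm\mu,\qquad N=\sum_{j=0}^3\big|D_+^jD_-^{3-j}w\big|^2 .
$$
Then
\begin{equation}\label{tele}
|D_+^4w|^2-|D_-^4w|^2=2\mu N_z .
\end{equation}
Moreover, each of the three quantities
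\begin{equation}\label{equiv}
N,\qquad \sum_{k=0}^3\mu^{6-2k}|\partial_z^kw|^2,\qquad \sum_{k=0}^3\mu^{6-2k}|D_+^kw|^2
\end{equation}
is bounded pointwise by an absolute constant times any other.
\end{lemm}

\begin{proof}
Let $w_j=D_+^jD_-^{3-j}w$. We have
$$
|D_+w_j|^2-|D_-w_j|^2=4\mu\, w_j\,\partial_zw_j=2\mu\,\partial_z|w_j|^2 .
$$
Since $D_+$ and $D_-$ commute, $D_+w_j=D_-w_{j+1}$ for $j=0,1,2$. The sum over $j=0,\dots,3$ therefore telescopes to \eqref{tele}.

The polynomials $(X+1)^j(X-1)^{3-j}$, $0\leq j\leq3$, vanish to different orders at $X=-1$. Hence they form a basis of the polynomials of degree at most three, as do $(X^k)_{0\le k\le3}$ and $((X+1)^k)_{0\le k\le3}$. Substitute $X=\mu^{-1}\partial_z$ and apply the three bases to $\mu^3w$. This gives three vectors of $\mathbb R^4$ related by fixed invertible matrices, and their squared lengths are the quantities \eqref{equiv}.
\end{proof}

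\begin{proof}[Proof of Theorem \ref{Carleman}]
In this proof $C$ depends only on $\sigma$. The weights in \eqref{C} are bounded, so both sides are continuous on $\mathcal V$. By reflection and mollification in time, we may thus assume that $v\in C^1(\overline J;H^4\cap H_0^2(0,1))$.

\medskip\noindent\emph{The conjugated operator.}
Take $z=\beta(x)$ as the space variable. It ranges over $I=(1,\beta(1))\subset(1,2)$, and the measures $dz$ and $dx$ are comparable. Since $\partial_x=\beta'\partial_z$,
$$
F:=v_t+\sigma v_{xxxx}=v_t+a(z)\partial_z^4v+\sum_{k=1}^3c_k(z)\partial_z^kv,\qquad a(\beta(x))=\sigma(x)\beta'(x)^4,
$$
with bounded functions $c_k$. By \eqref{sig} and \eqref{beta}, $a\in C^1(\overline I)$ satisfies $a>0$ and $a'<0$ on $\overline I$.

Put $w=e^{-\phi}v=e^{-\mu z}v$, and define $D_\pm$ and $N=N(t,z)$ as in Lemma~\ref{squares}, with $\mu=\mu(t)$. The functions $w$ and $w_t$ belong to $H_0^2(I)$ for each $t$. Because $z\geq1$, for every $n$ the quantity $\mu^n(\|w\|_{H^4(I)}+\|w_t\|_{H^4(I)})$ tends to $0$ at the ends of $J$. This justifies the integrations by parts below.

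We have $e^{-\phi}\partial_z^kv=D_+^kw$. Hence \eqref{equiv}, the chain rule and $\mu\geq1$ give
\begin{equation}\label{Nv}
C^{-1}N\leq e^{-2\phi}\sum_{k=0}^3\mu^{6-2k}|\partial_x^kv|^2\leq CN\qquad\text{on } J\times\overline I .
\end{equation}
Consider the following operator $P$ and its formal adjoint $P^*$ for the measure $a^{-1}dzdt$:
$$
Pw=w_t+aD_+^4w,\qquad P^*w=-w_t+aD_-^4w .
$$
Then $Pw=e^{-\phi}F-\mu'zw-\sum_{k=1}^3c_kD_+^kw$, so that, by \eqref{mu} and \eqref{equiv},
\begin{equation}\label{PF}
|Pw|^2\leq 2e^{-2\phi}|F|^2+CN .
\end{equation}

\medskip\noindent\emph{The interior terms.}
Expand the two squares and use \eqref{tele}:
\begin{equation}\label{key}
\begin{aligned}
\frac{|Pw|^2-|P^*w|^2}{a}&=a\big(|D_+^4w|^2-|D_-^4w|^2\big)+2w_t\,(D_+^4+D_-^4)w\\
&=2\mu aN_z+4w_t\,\big(w_{zzzz}+6\mu^2w_{zz}+\mu^4w\big).
\end{aligned}
\end{equation}
We integrate this identity over $J\times I$, writing $\iint$ for the integral with respect to $dzdt$. As $a'<0$, and as $aN\geq0$ at the right end of $I$, the first term satisfies
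$$
\iint 2\mu aN_z\geq 2\iint\mu|a'|N-2a(1)\int_J\mu N(t,1)\,dt .
$$
After integration by parts in $z$ and then in $t$, the second term becomes
$$
2\iint\big(\partial_t|w_{zz}|^2-6\mu^2\partial_t|w_z|^2+\mu^4\partial_t|w|^2\big)
=\iint\big(24\mu\mu'|w_z|^2-8\mu^3\mu'|w|^2\big),
$$
which is at least $-C\iint N$ by \eqref{mu} and \eqref{equiv}. Discarding $|P^*w|^2$ from \eqref{key} and using \eqref{PF}, we find
$$
\iint\big(\mu N+|Pw|^2\big)\leq C\iint e^{-2\phi}|F|^2+C\int_J\mu N(t,1)\,dt+C\iint N .
$$
Since $\mu\geq\lambda\geq\lambda_0$, the last term is absorbed by the left-hand side if $\lambda_0$ is large. Thus
\begin{equation}\label{int}
\iint\big(\mu N+|Pw|^2\big)\leq C\iint e^{-2\phi}|F|^2+C\int_J\mu N(t,1)\,dt .
\end{equation}

\medskip\noindent\emph{The state at time $T_0$.}
Multiply $w_t=Pw-aD_+^4w$ by $w/a$ and integrate over $(T_0-\delta,T_0)\times I$. One integration by parts in $z$ gives
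$$
\frac12\int_I\frac{|w(T_0,z)|^2}{a}\,dz=\int_{T_0-\delta}^{T_0}\int_I\Big(\frac{w\,Pw}{a}+D_-w\;D_+^3w\Big)\,dzdt .
$$
By \eqref{equiv}, each of $\mu^3|w|$, $\mu^2|D_-w|$ and $|D_+^3w|$ is at most $CN^{1/2}$. Since $1\leq\lambda\leq\mu$, it follows that
\begin{equation}\label{trace}
\lambda^3\int_I|w(T_0,z)|^2\,dz\leq C\iint\big(N^{1/2}|Pw|+\mu N\big)\leq C\iint\big(\mu N+|Pw|^2\big).
\end{equation}

By \eqref{trace} and \eqref{Nv}, the left-hand side of \eqref{C} is at most $C$ times that of \eqref{int}. Finally, $z=1$ corresponds to $x=0$, where $v=v_x=0$ and $\phi=\mu$. So \eqref{Nv} yields
$$
\mu N(t,1)\leq Ce^{-2\mu}\big(\mu^3|v_{xx}(t,0)|^2+\mu|v_{xxx}(t,0)|^2\big),
$$
and \eqref{C} follows from \eqref{int}.
\end{proof}

\begin{rem}
No smallness of $\sigma'$ is required. By comparison, the weight in Section~3 of the arXiv version of \cite{BCCM} is subject to $\beta'\geq r>0$ and $|\sigma'\beta'|\leq\frac r4\min\sigma$, conditions that can only be met if $|\sigma'|\leq\frac14\min\sigma$.
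\end{rem}

\section{Inverse Problem}\label{inverse}

We now prove Theorem~\ref{main}, in three steps. The constants $C$, $C_*$, $\lambda_1$ and $\lambda_2$ below depend only on $m$, $M$, $\eta$, $\sigma$ and $\|\tilde y\|_{\mathcal Z}$.

\medskip
\noindent\textbf{Step 1. Equations for the difference of the solutions}\\
Let $u=y-\tilde y$ and $f=\tilde\gamma-\gamma$. The two solutions have the same boundary data, so $u\in H^1(J;H^4\cap H_0^2(0,1))$. Subtracting their equations and writing $yy_x-\tilde y\tilde y_x=\tilde yu_x+y_xu$, we get
\begin{equation}\label{equ}
u_t+\sigma u_{xxxx}+Bu=f\tilde y_{xx},\qquad
B=2\sigma'\partial_x^3+(\sigma''+\gamma)\partial_x^2+\tilde y\,\partial_x+y_x .
\end{equation}
By the definition of $\mathcal Z$ and the embedding $H^1(0,1)\subset L^\infty(0,1)$, the coefficients of $B$ and the functions $\tilde y_t$, $y_{xt}$ are bounded by $C$ on $Q$. For the same reasons,
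$$
\rho(t):=\|\tilde y_{xx}(t,\cdot)\|^2_{L^\infty(0,1)}+\|\tilde y_{xxt}(t,\cdot)\|^2_{L^\infty(0,1)}
\qquad\text{satisfies}\qquad\int_J\rho(t)\,dt\leq C .
$$
All terms of \eqref{equ} other than $u_t$ belong to $H^1(J;L^2(0,1))$, hence so does $v=u_t$. Thus $u,v\in\mathcal V$, and
\begin{equation}\label{eqv}
v_t+\sigma v_{xxxx}+Bv=f\tilde y_{xxt}-\tilde y_tu_x-y_{xt}u .
\end{equation}
By \eqref{equ} and \eqref{eqv}, the pair $U=(u,v)$ satisfies
\begin{equation}\label{ineq}
|U_t+\sigma U_{xxxx}|^2\leq C\sum_{k=0}^3|\partial_x^kU|^2+C\rho(t)|f(x)|^2\qquad\text{a.e. in } Q .
\end{equation}
Moreover, each term of \eqref{equ} is continuous in time with values in $L^2(0,1)$. Evaluating at $t=T_0$ and using \eqref{eta}, we obtain
\begin{equation}\label{atT0}
|f(x)|^2\leq C|U(T_0,x)|^2+C\sum_{k=0}^4|\partial_x^ku(T_0,x)|^2\qquad\text{a.e. in }(0,1).
\end{equation}

\medskip
\noindent\textbf{Step 2. Use of the Carleman estimate}\\
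Denote the size of the measurements by
$$
\mathcal D=\|u_{xx}(\cdot,0)\|^2_{H^1(J)}+\|u_{xxx}(\cdot,0)\|^2_{H^1(J)}+\|u(T_0,\cdot)\|^2_{H^4(0,1)} .
$$
Apply \eqref{C} to $U$, by summing over its two components, and insert \eqref{ineq}. Since $\mu^{7-2k}\geq\lambda$ for $k\leq 3$, there is $\lambda_1\geq\lambda_0$ such that the terms $|\partial_x^kU|^2$ are absorbed by the left-hand side whenever $\lambda\geq\max(\lambda_1,2/\delta)$. The boundary integral is at most $\mathcal D$, because $\mu e^{-2\mu}\leq\mu^3e^{-2\mu}\leq1$. Using also $\phi\geq\lambda\beta$, we arrive at
\begin{equation}\label{step2}
\begin{aligned}
\lambda^3\int_0^1e^{-2\lambda\beta}|U(T_0,x)|^2\,dx
&\leq C\iint_Qe^{-2\phi}\rho(t)|f(x)|^2\,dxdt+C\mathcal D\\
&\leq C\int_0^1e^{-2\lambda\beta}|f|^2\,dx+C\mathcal D .
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 3. Conclusion}\\
Multiply \eqref{atT0} by $e^{-2\lambda\beta}\leq1$, integrate over $(0,1)$ and use \eqref{step2}. This gives
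$$
\int_0^1e^{-2\lambda\beta}|f|^2\,dx\leq C_*\lambda^{-3}\int_0^1e^{-2\lambda\beta}|f|^2\,dx+C_*\mathcal D .
$$
Choose $\lambda_2\geq\lambda_1$ with $\lambda_2^3\geq2C_*$, and take $\lambda=\lambda_2+2/\delta$. The first term on the right is then at most half of the left-hand side. Since $\beta<2$, we conclude that
$$
\|\gamma-\tilde\gamma\|^2_{L^2(0,1)}\leq 2C_*e^{4\lambda_2}\,e^{8/\delta}\,\mathcal D .
$$
This is \eqref{stab}, and Theorem~\ref{main} is proved. \hfill$\square$

\end{document}
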